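# Fractional diffusion limits with Maxwell reflection in arbitrary bounded Lipschitz domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the anomalous diffusion limit of the kinetic Lévy–Fokker–Planck equation, and of the heavy-tailed linear Boltzmann equation, in every bounded Lipschitz domain. The wall may be specular, diffuse, or any position-dependent mixture of the two. The whole family of solutions converges strongly, and the limit is given by an explicit Dirichlet form on $H^{\alpha/2}(\Omega)$ built from billiard trajectories. We also obtain the limit law of the first passage time to an obstacle.

## 1. The problem and the results

Let $\Omega\subset\mathbb R^d$ be a bounded connected Lipschitz domain, with outer normal $n$ and surface measure $\sigma$. For $\alpha\in(0,2)$ and $\varepsilon\in(0,1]$ consider
$$\varepsilon^\alpha\partial_tf+\varepsilon v\cdot\nabla_xf=Qf\qquad\text{in }(0,\infty)\times\Omega\times\mathbb R^d. \tag{1}$$
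We treat two collision operators.

**(FP)** $Qf=\nabla_v\cdot(vf)-\Lambda f$, where $\Lambda=(-\Delta_v)^{\alpha/2}$ has kernel $c_{d,\alpha}|v|^{-d-\alpha}$. The equilibrium $F$ is the stable density with $\hat F(\xi)=e^{-|\xi|^\alpha/\alpha}$. It satisfies $F\asymp(1+|v|)^{-d-\alpha}$ and $|v|^{d+\alpha}F\to\kappa:=c_{d,\alpha}/\alpha$. Put $c_*=c_{d,\alpha}$.

**(LB)** $Qf=\int k(v,w)[F(v)f(w)-F(w)f(v)]\,dw$. Here $F$ is a positive bounded radial probability density with $|v|^{d+\alpha}F\to\kappa>0$. The kernel $k$ is symmetric and lies between two positive constants, and $\nu(v):=\int k(v,w)F(w)\,dw\to\nu_0$ as $|v|\to\infty$. Put $c_*=\kappa\nu_0^{1-\alpha}\Gamma(\alpha+1)$.

Write $f=Fh$, $\Sigma=\partial\Omega\times\mathbb R^d$ and $\Sigma_\pm=\{\pm v\cdot n>0\}$. Maxwell's condition on the trace $\gamma h$ is
$$\gamma h(x,v)=(1-a(x))\,\gamma h\big(x,v-2(v\cdot n)n\big)+a(x)b(x)\ \text{ on }\Sigma_-,\qquad b=\frac{\int\gamma h\,F\,(v\cdot n)_+\,dv}{\int F\,(v\cdot n)_+\,dv}. \tag{2}$$
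The coefficient $a:\partial\Omega\to[0,1]$ is any Borel function. If $\alpha\le1$, the flux of $F$ is infinite and $b$ is undefined, so in that case we take $a\equiv0$ and $b\equiv 0$.

### Previous results

- **Specular walls.** Cesbron [3] proved the limit for (FP) in a half-space and a ball, and noted that strips and cubes can be handled similarly. He left even smooth strongly convex domains open. For (LB), [4] assumes a bound on second derivatives of the billiard flow, which is verified for balls.
- **Diffuse walls, (LB).** Cesbron, Mellet and Puel treated the half-space along subsequences [5], and predicted the limit in convex domains. They proved full convergence in an interval [6]. Béthencourt and Fournier [2] proved convergence of the scattering process in smooth strongly convex domains.
- **Mixed walls, (LB).** Only the half-space with constant $a$ has been treated, along subsequences [4]. That paper points out that its formula is not expected to survive multiple reflections.
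- **Absorbing walls.** See [3] for (FP) in smooth convex domains and [1] for (LB).

### The limit

Let $Z=\Omega\times S^{d-1}$, with measure $d\mu=dx\,d\theta$. Let $\Phi_t=(x_t,\theta_t)$ be the unit-speed billiard flow, which exists $\mu$-a.e. (§2). Mark each wall collision independently, a collision at $y$ being marked with probability $a(y)$. The marks do not alter the trajectory.

Given $\ell>0$, let $t_1<\dots<t_N$ be the marked times in $(0,\ell)$, and put $t_0=0$, $t_{N+1}=\ell$. Define
$$q_\ell(u)=\int_Z\mathbb E\sum_{j=0}^N\big(u(x_{t_{j+1}})-u(x_{t_j})\big)^2d\mu,\qquad \mathcal E(u)=\frac{c_*}2\int_0^\infty\frac{q_\ell(u)}{\ell^{1+\alpha}}\,d\ell. \tag{3}$$
Here $u\in H^{\alpha/2}(\Omega)$. Its values at marked points are those of its trace, which is needed only if $\alpha>1$. The corresponding bilinear forms are written $q_\ell(u,\psi)$ and $\mathcal E(u,\psi)$.

Let $\mathcal H=L^2(\Omega\times\mathbb R^d,F\,dx\,dv)$, and let $\Pi h=\int hF\,dv$ be the projection onto $L^2(\Omega)\subset\mathcal H$. A *bounded solution* is a pair of bounded functions $(h,\gamma h)$ that satisfies (2), and satisfies (1) against $C_c^\infty(\mathbb R^{1+2d})$ with the initial and boundary terms of Green's formula.

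**Theorem 1.** *For both (FP) and (LB) the following hold.*

1. *$\mathcal E(u)+\|u\|_{L^2}^2\asymp\|u\|^2_{H^{\alpha/2}(\Omega)}$, and $\mathcal E$ is a regular Dirichlet form on $\overline\Omega$. Let $A\ge0$ be its self-adjoint operator.*
2. *Every bounded $h_{\rm in}$ gives a unique bounded solution $S^\varepsilon_th_{\rm in}$. The maps $S^\varepsilon_t$ extend to a strongly continuous contraction semigroup on $\mathcal H$.*
3. *For every $h_{\rm in}\in\mathcal H$ and $t_*>0$,*
$$\lim_{\varepsilon\to0}\ \sup_{t\ge t_*}\big\|S_t^\varepsilon h_{\rm in}-e^{-tA}\Pi h_{\rm in}\big\|_{\mathcal H}=0 .$$
*If $h_{\rm in}=\Pi h_{\rm in}$, one may take $t_*=0$.*

For $a\equiv0$, (3) is the form of Cesbron's specular diffusion operator, so Theorem 1 settles the problem left open in [3]. For $a\equiv1$ and smooth $u$, formula (6) below gives
$$\mathcal E(u)=\frac{c_*}{\alpha(\alpha-1)}\iint_{[x,y]\subset\Omega}\frac{\big((y-x)\cdot\nabla u(x)\big)\big((y-x)\cdot\nabla u(y)\big)}{|x-y|^{d+\alpha}}\,dx\,dy .$$
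In convex domains this is the form predicted in [5].

The theorem needs neither convexity nor smoothness. The mixed-wall form (3), the treatment of (FP) with $a\not\equiv0$, and the strong convergence are also new. Section 6 adds a first passage theorem.

We do not treat unbounded domains or wall laws other than (2). In particular, Theorem 1 does not contain the process-level results of [2], which allow other re-emission laws.

### The idea

Without walls, (FP) describes an integrated Ornstein–Uhlenbeck process with stable noise. Hintze and Pavlyukevich [11] proved that, in one dimension, this process converges to its driving process in Skorokhod's $M_1$ topology. Their key idea is to resolve each large jump, on a fictitious time scale, into a continuous deterministic flight. The small jumps are controlled by a second moment.

We apply this idea in a container, where the flights become billiard paths and the fictitious time is arclength. We pass to the limit in the density of particles *in flight*, using the variable $p=\varepsilon v$. The limit solves a transport equation that can be integrated along almost every billiard path. Short flights are controlled by the entropy dissipation, which also identifies the boundary values.

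The billiard flow is never differentiated. This removes the obstacle met by the test-function method of [3–6].

### Standard tools

**(T1)** Functions in $H^{\alpha/2}(\Omega)$ extend boundedly to $H^{\alpha/2}(\mathbb R^d)$, and $C^\infty(\overline\Omega)$ is dense. If $\alpha>1$, the trace $u\mapsto u^*$ is bounded into $L^2(\sigma)$, and $r^{-d}\int_{\Omega\cap B_r(x)}|u-u^*(x)|\to0$ for $\sigma$-a.e. $x$ [12]. Also $\|u\|^2_{L^2(\sigma)}\le C\|u\|_{L^2}\|u\|_{H^1}$ for $u\in H^1$.

**(T2)** (Dyda [8].) The integral $\iint_{\Omega^2}|u(x)-u(y)|^2|x-y|^{-d-\alpha}$ is at most a constant times its restriction to $|x-y|<\frac12\operatorname{dist}(x,\partial\Omega)$. Hence it is at most a constant times its restriction to $[x,y]\subset\Omega$.

**(T3)** Define
$$\mathcal D(h)(v)=\int(h(w)-h(v))^2F(w)\,j(v,w)\,dw,$$
with $j=c_{d,\alpha}|v-w|^{-d-\alpha}$ for (FP) and $j=F(v)k(v,w)$ for (LB). Since $QF=0$, expansion gives $Q(Fh^2)-2hQ(Fh)=\mathcal D(h)$ for bounded $h$, assumed smooth in case (FP).

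There is $c_0>0$ such that $\int\mathcal D(h)\,dv\ge c_0\operatorname{Var}_F(h)$. The operators $P_th=F^{-1}e^{tQ}(Fh)$ form a Markov contraction semigroup on $L^2(F)$, and $P_t\to\Pi$ strongly as $t\to\infty$. These facts are elementary for (LB). For (FP) see [10, 14].

**(T4)** (Trotter–Kato [9, Theorem 1.6.1].) Let $L_n$ generate contraction semigroups on $\mathcal H$, and let $L$ generate one on a closed subspace $\mathcal H_0$. If $(1-L_n)^{-1}\to(1-L)^{-1}$ strongly on $\mathcal H_0$, then $e^{tL_n}\to e^{tL}$ strongly on $\mathcal H_0$, locally uniformly in $t\ge0$.

Throughout, $\chi_R=\chi_1(\cdot/R)$ is a smooth radial cutoff with $1_{B_R}\le\chi_R\le1_{B_{2R}}$.

## 2. Billiards and the limiting form

Let $Z_\pm=\{(x,\theta)\in\partial\Omega\times S^{d-1}:\pm\theta\cdot n>0\}$, with the finite measure $d\mu_\partial=|\theta\cdot n|\,d\sigma\,d\theta$. For each $\theta$, the area formula gives
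$$\int_{\partial\Omega}\varphi\,|\theta\cdot n|\,d\sigma=\int_{\theta^\perp}\ \sum_{y\in\partial\Omega\cap(z+\mathbb R\theta)}\varphi(y)\,dz .$$
Thus almost every line meets $\partial\Omega$ finitely often, transversally, and only at points of differentiability. Moreover, following a chord is a measure-preserving bijection $Z_-\to Z_+$ modulo null sets.

Reflection also preserves $\mu_\partial$. By Poincaré recurrence, the chord lengths along almost every orbit have infinite sum in both time directions. The billiard flow is the suspension of this map, with the chord length as roof function. It is therefore defined a.e. for all times, preserves $\mu$, is reversible, and satisfies
$$\int_Z\ \sum_{\text{collisions }t\in(0,\ell)}\varphi(x_t)\,d\mu=\ell\int_{Z_+}\varphi\,d\mu_\partial. \tag{4}$$
In particular, (3) does not depend on the representatives of $u$ and $u^*$.

We shall use the following *slicing principle*. Suppose a bounded function has a locally bounded derivative along a constant vector field, and a bounded trace in the sense of Green's formula. Then it is absolutely continuous on almost every chord in that direction, and its endpoint values are given by the trace. To see this, test with products of a function along the lines and a function of the transverse variables, and apply the area formula.

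Let $w_t=\prod(1-a(x_{t'}))$, the product being over collisions $t'\in(0,t]$. Define
$$U_\ell u=\mathbb E\,u(x_{t_1})=w_\ell\,u(x_\ell)+\sum_{\text{collisions }t\le\ell}w_{t-}\,a(x_t)\,u^*(x_t). \tag{5}$$
Write $\partial\psi(x,\theta)=\theta\cdot\nabla\psi(x)$.

**Lemma 2.** *Theorem 1(1) holds. Moreover, for $u\in H^{\alpha/2}(\Omega)$ and $\psi\in C^\infty(\overline\Omega)$,*
$$q_\ell(u,\psi)=2\int_0^\ell J_t(u,\psi)\,dt,\qquad\text{where }J_t(u,\psi)=\int_Z(U_tu-u)\,\partial\psi\,d\mu .$$

*Proof.* Invariance of $\mu$ and (4) give the first bound below. Cauchy–Schwarz along trajectories gives the second, for smooth $u$:
$$q_\ell(u)\le C\Big(\|u\|_{L^2}^2+\ell\int a\,|u^*|^2d\sigma\Big),\qquad q_\ell(u)\le C\ell^2\|\nabla u\|_{L^2}^2 .$$
The first bound controls the part $\ell\ge1$ of (3), since $a\equiv0$ unless $\alpha>1$.

For $\ell<1$, extend $u$ to $\mathbb R^d$ and write $u=u'+\sum_{j\ge0}u_j$. Here $u'$ has Fourier support in $\{\ell|\xi|\le1\}$, and $u_j$ has Fourier support in $\{2^j<\ell|\xi|\le2^{j+1}\}$. If $\alpha>1$, fix $\beta\in(1,\alpha)$. By (T1),
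$$\ell\,\Big\|\sum u_j\Big\|_{L^2(\sigma)}^2\le C\Big(\sum2^{j/2}\|u_j\|_{L^2}\Big)^2\le C\sum2^{j\beta}\|u_j\|_{L^2}^2 .$$
If $\alpha\le1$ there is no boundary term, and we set $\beta=0$. Apply the second bound to $u'$ and the first to $\sum u_j$:
$$q_\ell(u)\le C\int\min\big(|\ell\xi|^2,|\ell\xi|^\beta\big)|\hat u|^2\,d\xi .$$
Since $\beta<\alpha<2$, integration in $\ell$ gives $\mathcal E(u)\le C\|u\|^2_{H^{\alpha/2}}$.

Keeping only trajectories without collisions gives
$$\mathcal E(u)\ge\frac{c_*}2\iint_{[x,y]\subset\Omega}\frac{|u(x)-u(y)|^2}{|x-y|^{d+\alpha}}\,dx\,dy.$$
With (T2), this proves the norm equivalence and shows that $\ker A$ consists of the constants. The Markov property is evident from (3), and regularity follows from (T1).

Now let $u$ be smooth, and set $C_t(u,\psi)=\int_Zw_t\,(\partial u\circ\Phi_t)\,\partial\psi\,d\mu$. The measure-preserving involution $(x,\theta)\mapsto(x_t,-\theta_t)$ preserves $w_t$, so $C_t$ is symmetric in $u$ and $\psi$. Write each increment in (3) as the integral of a derivative. Two times lie in the same interval $(t_j,t_{j+1})$ exactly when no mark separates them. Hence
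$$q_\ell(u,\psi)=\int_0^\ell\!\!\int_0^\ell C_{|t-t'|}(u,\psi)\,dt\,dt'=2\int_0^\ell(\ell-t)\,C_t(u,\psi)\,dt. \tag{6}$$
Also $U_tu-u=\int_0^tw_{t'}\,\partial u\circ\Phi_{t'}\,dt'$, so $J_t=\int_0^tC_{t'}\,dt'$. This proves the identity for smooth $u$. It extends by density, because Jensen's inequality gives $\|U_tu-u\|^2_{L^2(\mu)}\le q_t(u)\le C(1+t)\|u\|^2_{H^{\alpha/2}}$. ∎

## 3. The kinetic equation

Let $s(x,v)$ be bounded on each set $\Omega\times B_R$. A *stationary solution with source $s$* is a bounded pair $(h,\gamma h)$ satisfying (2) and
$$\varepsilon\int_\Sigma\gamma h\,\phi F\,v\cdot n-\iint h\,(\varepsilon v\cdot\nabla_x\phi+Q^*\phi)F=\iint s\phi F\qquad\text{for all }\phi\in C_c^\infty(\mathbb R^{2d}). \tag{7}$$
Here $Q^*$ is the adjoint of $Q$ with respect to $dv$, and $\iint$ is over $\Omega\times\mathbb R^d$.

**Lemma 3.** *If $|h|,|\gamma h|\le M$, then*
$$\iint\mathcal D(h)\chi_R+\varepsilon\int_{\Sigma_+}a(\gamma h-b)^2F\,v\cdot n\le2\iint sh\chi_RF+M^2e(R), \tag{8}$$
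*where $e(R)\to0$ as $R\to\infty$, and $e$ does not depend on $\varepsilon$, $h$ or $s$.*

*Proof.* We first show that it suffices to prove
$$\varepsilon\int_\Sigma(\gamma h)^2\chi_RF\,v\cdot n+\iint\mathcal D(h)\chi_R\le2\iint sh\chi_RF+\iint h^2F\,Q^*\chi_R. \tag{9}$$
Indeed, $Q^*\chi_R\to0$ boundedly and pointwise. If $a\equiv0$, the boundary term in (9) vanishes. Otherwise $\alpha>1$, and removing $\chi_R$ from that term costs at most $CM^2\int_{|v|>R}|v|F$. By (2), the term without the cutoff equals $\varepsilon\int_{\Sigma_+}a(2-a)(\gamma h-b)^2F\,v\cdot n$. This is the Darrozès–Guiraud computation, and it gives (8).

For (LB), $Q(Fh)/F$ is bounded, so (9) follows from slicing, the chain rule on chords, and (T3). For (FP) we regularize, in the spirit of Mischler's trace theory [13].

*Regularization.* Choose a finite smooth partition of unity $(\zeta_i)$ near $\overline\Omega$ and smooth compactly supported probability densities $\eta_i$ with the following property: $x+\delta y\in\Omega$ whenever $x\in\overline\Omega\cap\operatorname{supp}\zeta_i$, $y\in\operatorname{supp}\eta_i$ and $\delta>0$ is small. This is possible by the cone property. With $f=Fh$ and a standard mollifier $\eta$, put
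$$f_\delta=\mathcal M_\delta f=\sum_i\zeta_if^i_\delta,\qquad f_\delta^i(x,v)=\int f(x+\delta y,v+\delta^2w)\,\eta_i(y)\eta(w)\,dy\,dw .$$
Then $f_\delta$ is smooth up to the boundary, $|f_\delta|\le CMF$, and $f_\delta\to f$ in $L^2$.

Let $s_\delta=\varepsilon v\cdot\nabla_xf_\delta-Qf_\delta$. It differs from $\mathcal M_\delta(Fs)$ by three terms.

- The term $\varepsilon\sum(v\cdot\nabla\zeta_i)f_\delta^i$ tends to $0$, because $\sum\nabla\zeta_i=0$.
- The commutator of the convolutions with $v\cdot\nabla_x$ is $O(\delta)F$.
- The commutator with $\nabla_v\cdot(v\,\cdot)$ is, up to sign, $\mathcal M_\delta f$ with $\eta$ replaced by $\nabla\cdot(w\eta)$. This kernel has integral zero, so the term tends to $0$ in $L^2$.

Hence $s_\delta\to Fs$ in $L^2(\Omega\times B_R)$ for every $R$.

*Strong convergence of traces.* Let $X=L^2(\Omega;H^{\alpha/2}(\mathbb R^d))$, let $\chi\in C_c^\infty(\mathbb R^d_v)$, and put $u_\delta=\chi f_\delta$. Then
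$$\varepsilon v\cdot\nabla_xu_\delta-v\cdot\nabla_vu_\delta+\Lambda u_\delta=r_\delta:=\chi s_\delta+(d\chi-v\cdot\nabla\chi)f_\delta+[\Lambda,\chi]f_\delta .$$
The commutator $[\Lambda,\chi]$ maps $L^2$ boundedly to $H^{-\alpha/2}$, because $\big||\xi|^\alpha-|\xi'|^\alpha\big|\le C\langle\xi-\xi'\rangle^2\langle\xi\rangle^{\alpha/2}$. So $r_\delta$ converges in $X'$.

Let $(u,r)$ be either $(u_\delta,r_\delta)$ or a difference of two such pairs. Multiplying by $\phi u$, with $\phi\in C_c^\infty(\mathbb R^{2d})$, gives
$$\frac\varepsilon2\int_\Sigma u^2\phi\,v\cdot n+\langle\Lambda u,\phi u\rangle=\langle r,\phi u\rangle+O_\phi(\|u\|_{L^2}^2). \tag{10}$$
Take $\phi=1$ on the support of $u_\delta$. The boundary values are uniformly bounded, so $u_\delta$ is bounded in $X$. Thus $\chi f\in X$ for every $\chi$. If $\tilde\chi=1$ near $\operatorname{supp}\chi$, continuity of translations now gives $u_\delta=\chi\mathcal M_\delta(\tilde\chi f)\to\chi f$ in $X$.

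Applying (10) to differences gives $\int_\Sigma(u_\delta-u_{\delta'})^2\phi\,v\cdot n\to0$ as $\delta,\delta'\to0$. Since the $u_\delta$ are uniformly bounded, approximation in $L^1(\partial\Omega\times\operatorname{supp}\chi)$ allows the choice $\phi=\operatorname{sign}(v\cdot n)$. So $f_\delta|_\Sigma$ converges in $L^2_{\rm loc}(|v\cdot n|\,d\sigma\,dv)$. Green's formula for $f_\delta$ and (7) identify the limit as $F\gamma h$.

*Conclusion.* By (T3), $h_\delta=f_\delta/F$ satisfies
$$\varepsilon v\cdot\nabla_x(Fh_\delta^2)-Q(Fh_\delta^2)+\mathcal D(h_\delta)=2h_\delta s_\delta .$$
Integrate against $\chi_R$, and let $\delta\to0$ along an a.e. convergent subsequence. Fatou's lemma gives (9). ∎

**Proof of Theorem 1(2).** Let $\lambda>0$ and let $g$ be bounded. The *resolvent problem* is (7) with $s=\varepsilon^\alpha(g-\lambda h)$. Letting $R\to\infty$ in (8) and using (T3), we get
$$c_0\|h-\Pi h\|_{\mathcal H}^2+\varepsilon\int_{\Sigma_+}a(\gamma h-b)^2F\,v\cdot n\le2\varepsilon^\alpha\langle g-\lambda h,h\rangle_{\mathcal H}. \tag{11}$$
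This gives uniqueness and $\lambda\|h\|_{\mathcal H}\le\|g\|_{\mathcal H}$.

For existence, by linearity we may assume $0\le g\le\lambda$. Suppose first that $Q(Fh)=\beta F(Ph-h)$ for a Markov operator $P$ and some $\beta>0$, as holds for (LB). Starting from $h_0=0$, solve
$$(\lambda\varepsilon^\alpha+\beta+\varepsilon v\cdot\nabla_x)h_{j+1}=\beta Ph_j+\varepsilon^\alpha g$$
along chords, with inflow given by the right side of (2) for $h_j$. The iterates and their traces increase and stay in $[0,1]$. Their limit is a solution.

For (FP), apply this to $Q_\delta=(e^{\delta Q}-1)/\delta$. For $\phi\in C_c^\infty$ we have $Q_\delta^*\phi=\delta^{-1}\int_0^\delta e^{tQ^*}Q^*\phi\,dt\to Q^*\phi$ boundedly and pointwise. So weak-$*$ limits of the solutions and their traces satisfy (2) and (7).

Denote the solution by $R_\varepsilon(\lambda)g$. It and its trace are bounded by $\|g\|_\infty/\lambda$. Uniqueness gives the resolvent identity. The extension of $R_\varepsilon(\lambda)$ to $\mathcal H$ is injective, since (7) persists for $\phi\in C_c^\infty(\Omega\times\mathbb R^d)$. It is therefore the resolvent of an m-dissipative operator $L_\varepsilon$. Set $S^\varepsilon_t=e^{tL_\varepsilon}$.

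For bounded data, the implicit Euler approximations and their traces are bounded by $\|h_{\rm in}\|_\infty$. Passing to weak-$*$ limits shows that $S_t^\varepsilon h_{\rm in}$ is a bounded solution. Conversely, the Laplace transform of any bounded solution solves the resolvent problem. This proves uniqueness. ∎

## 4. Convergence of resolvents

**Proposition 4.** *For $\lambda>0$ and $g\in\mathcal H$, we have $R_\varepsilon(\lambda)g\to(\lambda+A)^{-1}\Pi g$ in $\mathcal H$.*

By density we may assume that $g$ is bounded. Let $h^\varepsilon=R_\varepsilon(\lambda)g$, with wall average $b^\varepsilon$, and put $M=\|g\|_\infty/\lambda$. Define
$$\rho^\varepsilon=\Pi h^\varepsilon,\qquad H^\varepsilon(x,p)=h^\varepsilon(x,p/\varepsilon),\qquad G^\varepsilon=H^\varepsilon-\rho^\varepsilon,\qquad m_\varepsilon(p)=\varepsilon^{-d-\alpha}F(p/\varepsilon).$$
Let $m(p)=\kappa|p|^{-d-\alpha}$. Then $m_\varepsilon\le Cm$, and $m_\varepsilon/m\to1$ uniformly away from $p=0$. Estimate (11) becomes
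$$\iint(G^\varepsilon)^2m_\varepsilon+\int_{\Sigma_+}a(\gamma H^\varepsilon-b^\varepsilon)^2\,p\cdot n\,m_\varepsilon\le C,\qquad\|h^\varepsilon-\rho^\varepsilon\|_{\mathcal H}\le C\varepsilon^{\alpha/2}. \tag{12}$$

Take any subsequence along which $\rho^\varepsilon,H^\varepsilon,\gamma H^\varepsilon,b^\varepsilon$ converge weak-$*$ in $L^\infty$. Call the limits $\rho,H,\gamma H,b$, and put $G=H-\rho$. The first relation in (2) passes to the limit. Lower semicontinuity on annuli gives
$$\iint G^2m<\infty,\qquad\int_{\Sigma_+}a(\gamma H-b)^2\,p\cdot n\,m<\infty. \tag{13}$$

### Step 1. The equation of the flights

Let $\phi(x,p)\in C_c^\infty(\mathbb R^{2d})$ be independent of $p$ near $p=0$. Then, uniformly,
$$Q^*[\phi(x,\varepsilon\,\cdot)](p/\varepsilon)=-N_\varepsilon\phi(x,p)+O(\varepsilon^\alpha),$$
where
$$N_\varepsilon\phi=p\cdot\nabla_p\phi\quad\text{for (FP)},\qquad N_\varepsilon\phi=\nu(p/\varepsilon)\big(\phi-\phi(x,0)\big)\quad\text{for (LB)}.$$
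For (FP) the remainder is $-\varepsilon^\alpha\Lambda_p\phi$. For (LB) it is bounded by $C\int_{|w|>c/\varepsilon}F$.

Insert $\phi(x,\varepsilon v)$ in (7) and divide by $\varepsilon^\alpha$. Since $QF=0$, we may replace $h^\varepsilon$ by $h^\varepsilon-\rho^\varepsilon$ in the collision term. By (12), the remainder then contributes $O(\varepsilon^{\alpha/2})$. Thus
$$\int_\Omega(\lambda\rho-\Pi g)\phi(x,0)\,dx+\int_\Sigma\gamma H^\varepsilon\phi\,p\cdot n\,m_\varepsilon=\iint\big(H^\varepsilon p\cdot\nabla_x\phi-G^\varepsilon N_\varepsilon\phi\big)m_\varepsilon+o(1). \tag{14}$$

For $\phi$ supported away from $p=0$, every term converges. Write $p=r\theta$, so that $m\,dp=\kappa r^{-1-\alpha}dr\,d\theta$. The limit of (14) is Green's formula, with test function $\kappa r^{-\alpha}\phi$ and trace $\gamma H$, for the equation
$$(\theta\cdot\nabla_x-\iota\,\partial_r)H=-\frac\omega r\,(H-\rho). \tag{15}$$
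Here $(\iota,\omega)=(1,\alpha)$ for (FP), and $(\iota,\omega)=(0,\nu_0)$ for (LB).

By slicing, (15) holds along almost every characteristic. For a.e. $(x,\theta,r)$, the function $y(\ell)=H(x_\ell,-(r+\iota\ell)\theta_\ell)$ therefore satisfies
$$y'=\frac{\omega}{r+\iota\ell}\big(y-\rho(x_\ell)\big)\ \text{ between collisions},\qquad y(\ell-)=(1-a)\,y(\ell+)+ab\ \text{ at collisions}.$$
The integrating factor is
$$K_r(\ell)=(1+\ell/r)^{-\alpha}\quad\text{for (FP)},\qquad K_r(\ell)=e^{-\nu_0\ell/r}\quad\text{for (LB)}.$$
Integrate the derivative and the jumps of $w_\ell K_r(\ell)y(\ell)$ over $(0,\infty)$. Since $y$ is bounded and $K_r(\infty)=0$, we obtain
$$H(x,-r\theta)=\int_0^\infty|K_r'(\ell)|\,w_\ell\,\rho(x_\ell)\,d\ell+\sum_{\text{collisions }t}K_r(t)\,w_{t-}\,a(x_t)\,b(x_t). \tag{16}$$

### Step 2. The limit $\rho$ belongs to $H^{\alpha/2}(\Omega)$

Extend $G$ by zero outside $\Omega$. For $t\in[0,1]$ put $G_t(x,p)=G(x-tp,(1+\iota t)p)$. A change of variables gives $\iint G_t^2m\le2^\alpha\iint G^2m$.

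For a.e. $(x,p)$ with $[x-p,x]\subset\Omega$, integrating (15) along the characteristic gives
$$|\rho(x)-\rho(x-p)|\le|G_0|+|G_1|+\omega\int_0^1|G_t|\,dt. \tag{17}$$
By (13) and Minkowski's inequality, the right side is in $L^2(m\,dx\,dp)$. Now (T2) gives $\rho\in H^{\alpha/2}(\Omega)$.

### Step 3. The wall average equals the trace of $\rho$ on $\{a>0\}$

We may assume $\alpha>1$. For $(x,\theta)\in Z_+$, let $\tau>0$ be the length of the chord ending at $x$. Integrating (15) on this chord gives, almost everywhere,
$$|\gamma H(x,r\theta)-\rho^*(x)|\le\int_0^{\tau/r}|K_1'(t)|\,|\rho(x-rt\theta)-\rho^*(x)|\,dt+2MK_r(\tau).$$
By (T1), for a.e. $x$ the bounded functions
$$(t,\theta)\mapsto1_\Omega(x-rt\theta)\,|\rho(x-rt\theta)-\rho^*(x)|$$
tend to zero locally in measure as $r\to0$. Since $K_1'$ is integrable, the right side above tends to zero in $L^2(Z_+,\mu_\partial)$. Hence, as $r\to0$ outside a null set,
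$$I(r):=\int_{Z_+}a\big(\gamma H(x,r\theta)-b\big)^2d\mu_\partial\longrightarrow\int_{Z_+}a(\rho^*-b)^2d\mu_\partial .$$
But (13) says that $\int_0^\infty I(r)\,r^{-\alpha}dr<\infty$. As $\alpha>1$, the limit must be zero.

We may therefore replace $b$ by $\rho^*$ in (16). Using $K_r(t)=\int_t^\infty|K_r'|$ and (5), we get, for all $\alpha$,
$$G(x,-r\theta)=\int_0^\infty|K_r'(\ell)|\,(U_\ell\rho-\rho)(x,\theta)\,d\ell. \tag{18}$$

### Step 4. Identification of $\rho$

Take $\phi=\psi(x)\chi_R(p)$ in (14), with $\psi\in C^\infty(\overline\Omega)$. We examine the terms in turn.

*Boundary term.* It vanishes if $a\equiv0$. Otherwise $\alpha>1$, and (2) gives $\int\gamma H^\varepsilon\,p\cdot n\,m_\varepsilon\,dp=0$. The term is then $O(\int_{|p|>R}|p|\,m)=O(R^{1-\alpha})$, uniformly in $\varepsilon$.

*Collision term.* The function $N_\varepsilon\phi$ is uniformly bounded and vanishes for $|p|<R$. So this term is $O(R^{-\alpha})$.

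*Transport term.* Since $\chi_Rm_\varepsilon$ is even, we may replace $H^\varepsilon$ by $G^\varepsilon$. By (12), short flights contribute little:
$$\iint_{|p|<\delta}|G^\varepsilon|\,|p|\,m_\varepsilon\le C\Big(\int_{|p|<\delta}|p|^2m\Big)^{1/2}\le C\delta^{1-\alpha/2}.$$
The same bound holds for $G$ and $m$. On $\delta\le|p|\le2R$ we use weak convergence.

Letting $\varepsilon\to0$ and then $R\to\infty$, we obtain
$$\int_\Omega(\lambda\rho-\Pi g)\psi\,dx=\lim_{R\to\infty}\kappa\int_0^\infty\frac{\chi_R(r)}{r^{\alpha}}\int_ZG(x,r\theta)\,\partial\psi\,d\mu\,dr. \tag{19}$$
Substitute $\theta\to-\theta$, use (18) and Lemma 2, and integrate by parts:
$$\int_ZG(x,r\theta)\,\partial\psi\,d\mu=\int_0^\infty K_r'(\ell)\,J_\ell(\rho,\psi)\,d\ell=-\frac12\int_0^\infty K_r''(\ell)\,q_\ell(\rho,\psi)\,d\ell .$$
There are no endpoint terms, because $J_\ell(\rho,\psi)$ is bounded and $\ell K_r'(\ell)\to0$ at infinity.

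In both models $K_r''\ge0$ and
$$\kappa\int_0^\infty r^{-\alpha}K_r''(\ell)\,dr=c_*\,\ell^{-1-\alpha}.$$
Indeed, $r^{-\alpha}K_r''(\ell)$ equals $\alpha(\alpha+1)(r+\ell)^{-\alpha-2}$ for (FP), and $\nu_0^2r^{-\alpha-2}e^{-\nu_0\ell/r}$ for (LB).

By Step 2 and Lemma 2, $\int\ell^{-1-\alpha}|q_\ell(\rho,\psi)|\,d\ell<\infty$. Fubini's theorem and dominated convergence turn (19) into
$$\lambda\int_\Omega\rho\psi+\mathcal E(\rho,\psi)=\int_\Omega(\Pi g)\psi .$$
Smooth functions are dense in the form domain, so $\rho=(\lambda+A)^{-1}\Pi g$. In particular, the whole family $\rho^\varepsilon$ converges weakly.

### Step 5. Strong convergence

We use velocity averaging, as in DiPerna and Lions [7], in the variable $p$. Fix $\zeta\in C_c^\infty(\Omega)$ and a nonzero $\varphi\in C_c^\infty(\mathbb R^d\setminus\{0\})$ with $0\le\varphi\le1$. The functions $Y^\varepsilon=\zeta\varphi H^\varepsilon m_\varepsilon$ are bounded in $L^2$ and have a common compact support.

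Use (7) with the test function $(\zeta\varphi\Psi)(x,\varepsilon v)$, where $\Psi$ is smooth. The formulas for $Q^*$ in Step 1 give
$$\Big|\iint Y^\varepsilon\,p\cdot\nabla_x\Psi\Big|\le C\int_\Omega\|\Psi(x,\cdot)\|_{C^2}\,dx .$$
So $p\cdot\nabla_xY^\varepsilon$ is bounded in $L^2_xH_p^{-d-3}$.

Take the Fourier transform in $x$, and split the $p$-integral with a smooth cutoff at $|p\cdot\xi|\sim\delta|\xi|$. This gives
$$\Big|\int\hat Y^\varepsilon(\xi,p)\,dp\Big|\le C\delta^{1/2}\|\hat Y^\varepsilon(\xi,\cdot)\|_{L^2}+\frac{C_\delta}{|\xi|}\big\|(p\cdot\xi)\hat Y^\varepsilon(\xi,\cdot)\big\|_{H^{-d-3}} .$$
The high frequencies are thus uniformly small, and $\int Y^\varepsilon dp$ is precompact in $L^2$.

Put $z_\varepsilon=\int\varphi\,m_\varepsilon$, which tends to $\int\varphi\,m$. By Cauchy–Schwarz and (12),
$$\Big\|\zeta\rho^\varepsilon-z_\varepsilon^{-1}\int Y^\varepsilon dp\Big\|_{L^2}^2\le \frac{C\|\zeta\|_\infty^2}{z_\varepsilon},$$
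with $C$ independent of $\varphi$. Since $m$ has infinite mass, $\int\varphi\,m$ can be made arbitrarily large. Hence $\zeta\rho^\varepsilon$ is precompact as $\varepsilon\to0$.

As $|\rho^\varepsilon|\le M$, it follows that $\rho^\varepsilon\to\rho$ in $L^2(\Omega)$. Together with (12), this proves Proposition 4. ∎

## 5. Proof of Theorem 1(3)

Let $u\in L^2(\Omega)$. Proposition 4 and (T4) give $S_t^\varepsilon u\to e^{-tA}u$, locally uniformly in $t\ge0$. Both semigroups are contractions that fix the constants, and $e^{-tA}u$ tends to a constant as $t\to\infty$. The convergence is therefore uniform on $[0,\infty)$.

It remains to treat the initial layer. We claim that
$$(1-\varepsilon^\alpha L_\varepsilon)^{-1}g\to\int_0^\infty e^{-t}P_tg\,dt\qquad\text{for all }g\in\mathcal H. \tag{20}$$
By linearity and density, take $g=\zeta(x)g_1(v)$ with $\zeta\in C_c^\infty(\Omega)$ and $g_1$ bounded. Put $h_1=\int_0^\infty e^{-t}P_tg_1\,dt$ and $W=(1-\varepsilon^\alpha L_\varepsilon)^{-1}g-\zeta h_1$.

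Then $W$ is a stationary solution with source $-W-\varepsilon(v\cdot\nabla\zeta)h_1$, and $W$ and its trace are bounded uniformly in $\varepsilon$. Lemma 3 gives
$$\iint W^2\chi_RF\le C\varepsilon R+Ce(R).$$
Letting $\varepsilon\to0$ and then $R\to\infty$ proves (20).

By (T4), $S^\varepsilon_{\tau\varepsilon^\alpha}\to P_\tau$ strongly for every $\tau>0$. If $\Pi g=0$, contractivity gives
$$\limsup_{\varepsilon\to0}\ \sup_{t\ge t_*}\|S_t^\varepsilon g\|_{\mathcal H}\le\|P_\tau g\|_{\mathcal H}.$$
The right side tends to $0$ as $\tau\to\infty$, by (T3). Apply this to $g=h_{\rm in}-\Pi h_{\rm in}$. ∎

## 6. First passage times

In [11], resolving jumps into flights yields convergence of first passage times. The same is true here, although a target can now be hit in mid-flight, after several reflections.

Let $D$ be a nonempty union of components of $\partial\Omega$, for example the surface of an interior obstacle. Put $\delta_D=\operatorname{dist}(\cdot,D)$. Impose zero inflow on $D$, and (2) on the rest of the wall. For a probability density $f_{\rm in}$, the first passage time $T_\varepsilon$ to $D$ is described by its survival function, $\mathbb P(T_\varepsilon>t)=\iint f^\varepsilon(t)$.

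Define $\mathcal E^D$ by (3), now marking every collision on $D$ and assigning $u$ the value $0$ there. Its domain is
$$V=\Big\{u\in H^{\alpha/2}(\Omega):\int_\Omega u^2\delta_D^{-\alpha}<\infty\Big\},$$
with the natural norm.

**Theorem 5.** *The form $(\mathcal E^D,V)$ is closed. If $A^D$ is its operator, then Theorem 1(2) and 1(3) hold with $A^D$ in place of $A$. In particular, if $f_{\rm in}=Fh_{\rm in}$ with $h_{\rm in}\in\mathcal H$, then*
$$\mathbb P(T_\varepsilon>t)\to\int_\Omega e^{-tA^D}\Pi h_{\rm in}\,dx\qquad\text{for every }t>0.$$

*Proof.* We need two preliminary facts.

*(a) Visibility.* If $\delta_D(x)$ is small, then $B(x,2\delta_D(x))\setminus\overline\Omega$ contains a ball of radius $c\,\delta_D(x)$, by the Lipschitz property. Also, $D$ is at positive distance from $\partial\Omega\setminus D$. So for a set of directions of measure at least $c'>0$, the ray from $x$ first meets $\partial\Omega$ in $D$, within distance $2\delta_D(x)$.

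*(b) Smooth functions vanishing near $D$ are dense in $V$.* Let $\eta_j=\min(1,(2-j\delta_D)_+)$. The integral
$$\int_\Omega|\eta_j(x)-\eta_j(y)|^2|x-y|^{-d-\alpha}\,dx$$
is at most $C\delta_D(y)^{-\alpha}$. For $\delta_D(y)\le4/j$ this follows from the Lipschitz bound on $\eta_j$. Otherwise it follows from $|x-y|\ge\delta_D(y)/2$ on the support of $\eta_j$. The integral also tends to $0$ for each $y\in\Omega$.

Dominated convergence now gives $\eta_ju\to0$ in $V$. Finally, approximate $(1-\eta_j)u$ using (T1) and a smooth cutoff.

*The form.* Keeping only the first increment in (3), and using (a) and (T2), gives $\mathcal E^D(u)+\|u\|_{L^2}^2\ge c\|u\|_V^2$.

For the reverse bound, suppose first that $\alpha>1$. By (b), elements of $V$ have zero trace on $D$, so Lemma 2 applies with $a=1$ on $D$. If $\alpha\le1$, a trajectory that meets $D$ before time $\ell$ contributes $u(x_0)^2+u(x_\ell)^2$, and both endpoints lie within distance $\ell$ of $D$. Thus $\mathcal E^D(u)$ is at most the specular form plus $C\int u^2\delta_D^{-\alpha}$.

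So $\mathcal E^D$ is closed, and $\ker A^D=\{0\}$. By (b), the identity in Lemma 2 holds for $u\in V$ and smooth $\psi$ vanishing near $D$.

*The limit.* Section 3 applies as before, since $D$ contributes a nonnegative term to the left side of (9). In Section 4, put $a=1$ and $b=0$ on $D$, and use the boundary estimates and Step 3 only on $\partial\Omega\setminus D$.

Suppose the segment $x-tp$, $0\le t\le1$, first meets $\partial\Omega$ in $D$. The inflow there is zero, so the argument for (17) gives
$$|\rho(x)|\le|G_0|+\omega\int_0^1|G_t|\,dt .$$
By (a), when $\delta_D(x)$ is small, the set of such $p$ has $m$-measure at least $c\,\delta_D(x)^{-\alpha}$. Hence $\rho\in V$.

Step 4, with $\psi$ vanishing near $D$, together with (b), gives $\rho=(\lambda+A^D)^{-1}\Pi g$. Step 5 and Section 5 are unchanged, except that the long-time limit is now $0$. ∎
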